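\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\ta}{\tup a}
\newcommand{\tc}{\tup c}
\newcommand{\tx}{\tup x}
\newcommand{\ty}{\tup y}
\newcommand{\tm}{\tup m}

\title{Semiring Valuations and the Interpretation Conjecture for Strongly Polynomial Graph Sequences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Interpretation Conjecture for Strongly Polynomial Sequences}
\authorrunning{Claude}
\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
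A sequence of finite graphs $(G_n)$ is strongly polynomial if, for every graph $F$, the number of
homomorphisms from $F$ to $G_n$ is a polynomial in $n$. Goodall, Ne\v set\v ril and Ossona de Mendez
obtained such sequences by quantifier-free interpretations in linear orders of polynomial size.
They conjectured that, under mild assumptions, there are no others, and proved this for graphs of
bounded degree.

We refute the conjecture, even for increasing sequences of star forests, and determine exactly
where it is true. Up to finitely many terms, it holds for all sequences in a hereditary class of
graphs if, and only if, the class has finite distinguishing number. Every other hereditary class
contains an increasing counterexample, which remains one when first-order interpretations and
iterated ordered sums are admitted. The construction evaluates formulae over linear orders in the
natural semiring and describes their values by polynomials that do not depend on the universe.

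The conjecture also fails asymptotically. There is an increasing strongly polynomial sequence of
threshold graphs whose limit is not the limit of any sequence of the conjectured form.
\end{abstract}

\section{Introduction}

Many graph polynomials count homomorphisms into a sequence of target graphs. The chromatic
polynomial of $F$, for instance, takes at $n$ the value $\hom(F,K_n)$. A sequence $(G_n)_{n\geq1}$ is
called \emph{strongly polynomial} if $\hom(F,G_n)$ is a polynomial in $n$ for every graph $F$.
The problem of describing these sequences goes back to de la Harpe and Jaeger~\cite{HJ95}, and many
constructions have been found since, see e.g.\ \cite{GGN16,KMZ11}.

\medskip
A common source for these constructions was identified by Goodall, Ne\v set\v ril and Ossona de
Mendez~\cite{GNO16}. A \emph{basic sequence} consists of disjoint unions of a fixed number of linear
orders, each marked by a unary predicate, whose sizes are polynomials in $n$. Their results
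include the following.

\begin{theorem}[\cite{GNO16}]\label{thm:gno}
Every sequence of graphs obtained from a basic sequence by a quantifier-free interpretation is
strongly polynomial. Every strongly polynomial sequence of graphs of uniformly bounded degree is
obtained in this way.
\end{theorem}

They conjectured that, under mild assumptions, the restriction to bounded degree can be dropped.
We call this the \emph{interpretation conjecture}. We consider it both without a side condition and
for \emph{increasing} sequences, in which each graph is an induced subgraph of the next.
Several questions come with it. Does it hold at least for forests, or for other sparse graphs of
unbounded degree? For which dense classes does it hold? If it fails, can it be repaired by allowing
quantifiers, or by asking only for a sequence with the same limit?

\medskip
Our method has a parallel in the work of Gr\"adel, Helal, Naaf and Wilke~\cite{GHNW22} on 0-1 laws in
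semiring semantics. They describe the value of a formula by a polynomial that is independent of the
universe. It is built by induction, with each quantifier replaced by a finite sum or product over
the extensions of an atomic type. They work on random structures, whereas we work on linear orders.
There an extension type is realised on an interval, and the sum over its realisations can be
computed exactly. This remains so when literals take their values in the natural semiring
$(\N,+,\cdot,0,1)$, provided that these values are polynomials in the positions of the arguments.

The gain over Boolean interpretations is that a polynomial can be non-negative without counting
a definable set. The analogous gap between $\mathbb Z$-rational series with non-negative
coefficients and $\N$-rational series is well known, see~\cite{BR11}. To locate the
counterexamples among hereditary classes we use the \emph{distinguishing number} of Balogh,
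Bollob\'as and Weinreich~\cite{BBW05}. It is finite if only boundedly many extension types of a
set of vertices can have many realisations. This is the case for bounded degree, and it stays so
if one adds boundedly many arbitrary vertices or complements the edges between the parts of a bounded
partition.

\medskip
The outcome is a dichotomy (\cref{thm:dichotomy}). In a class of finite distinguishing number,
every strongly polynomial sequence has the conjectured form from some index onwards. Every other
hereditary class contains an increasing strongly polynomial sequence that does not have this form,
and that cannot be obtained with first-order interpretations and iterated ordered sums either.
In particular, the conjecture fails for star forests, for disjoint unions of cliques and for
threshold graphs. Strongly polynomial sequences can in fact encode arbitrary recursively enumerable
sets (\cref{prop:re}). Finally, the failure is visible in the limiting subgraph densities
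(\cref{thm:limit}), so it cannot be removed by changing a vanishing proportion of the adjacencies.

\section{Strongly polynomial sequences}

Graphs are finite, undirected and without loops, $|G|$ is the number of vertices of $G$, and
$[n]=\{1,\dots,n\}$. A class of graphs is \emph{hereditary} if it is closed under isomorphism and
induced subgraphs. For a formula $\phi(\tx)$ and a finite structure $\fA$, let $\#\phi(\fA)$ be the
number of tuples that satisfy $\phi$ in $\fA$. For a sentence this is $0$ or $1$. A function of $n$
is \emph{eventually polynomial} if it agrees with a polynomial in $\Q[N]$ for all large $n$.

\begin{Definition}
A sequence of graphs $(G_n)_{n\geq1}$ is \emph{strongly polynomial} if for every graph $F$ there is
a polynomial $P_F\in\Q[N]$ with $\hom(F,G_n)=P_F(n)$ for all $n\geq1$. It is \emph{increasing} if every
$G_n$ is isomorphic to an induced subgraph of $G_{n+1}$.
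\end{Definition}

We need two consequences of the definition. The first is from~\cite{GNO16}.

\begin{lemma}\label{lem:basic}
Let $(G_n)$ be strongly polynomial, let the polynomial $|G_n|$ have degree at most $D$, and let
$\phi$ be quantifier-free.
\begin{enumerate}
\item $\#\phi(G_n)$ is given by one polynomial for all $n\geq1$.
\item If $\#\phi(G_n)=O(|G_n|^c)$ for some $c\in\N$, and $\phi$ is satisfiable in some $G_n$, then it is
satisfiable in some $G_n$ with $n\leq cD+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The indicator function of $\phi$ is an integer linear combination of indicator functions of
conjunctions of atoms. After identifying equated variables, such a conjunction either demands a loop
and is unsatisfiable, or it counts the homomorphisms from a graph. This proves~(1). In~(2), the
polynomial is non-zero and has degree at most $cD$, so it has at most $cD$ roots.
\end{proof}

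An \emph{interpretation} $I$ is given by a formula that selects a set of $d$-tuples from a
structure $\fA$, together with formulae that define relations on this set. The resulting structure
is $I(\fA)$.

\begin{Definition}
Let $Q_1,\dots,Q_s$ be polynomials that take positive integer values for all large $n$. For these
$n$, the associated \emph{basic} structure $\fB_n$ is the disjoint union of linear orders of sizes
$Q_1(n),\dots,Q_s(n)$, each marked by its own unary predicate. A sequence of graphs $(G_n)$ is
\emph{interpretable} if there are a basic sequence $(\fB_n)$ and a quantifier-free interpretation
$I$ such that $G_n\cong I(\fB_n)$ for all large $n$.
\end{Definition}

Marked points are the case $Q_i=1$. Notice that we disregard finitely many terms throughout.

For a set $U$ of vertices of $G$, the \emph{$U$-classes} are the classes of the partition of
$V(G)\setminus U$ according to the neighbourhood in $U$. They correspond to the atomic types
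of the one-point extensions of $U$.

\begin{Definition}[\cite{BBW05}]
A class of graphs has \emph{finite distinguishing number} if there are $\ell$ and $t$ such that no
graph in the class has a set $U$ with $\ell$ distinct $U$-classes of size at least $t$.
\end{Definition}

\section{Semiring valuations on linear orders}

In the natural semiring, conjunctions are evaluated as products, and disjunctions and existential
quantifiers as sums. We describe a class of valuations on $([n],<)$ that is closed under these
operations. The atomic type of a tuple in a linear order is called its \emph{order type}.

\begin{Definition}
A \emph{polynomial valuation} of arity $k$ is a family of functions $f_n\colon[n]^k\to\Q$, for
$n\geq0$, with the following property. For every order type $\rho$ of $k$-tuples there is a polynomial
$g_\rho\in\Q[X_1,\dots,X_k,N]$ such that $f_n(\ta)=g_\rho(\ta,n)$ for all $n$ and all $\ta\in[n]^k$ of
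type~$\rho$.
\end{Definition}

Indicator functions of quantifier-free formulae are polynomial valuations, and a polynomial valuation
of arity $0$ is a polynomial in $n$.

\begin{proposition}\label{prop:sum}
Polynomial valuations of a given arity are closed under pointwise sums and products. If
$f_n(\tx,y)$ is a polynomial valuation, then so is $\sum_{b\in[n]}f_n(\tx,b)$.
\end{proposition}

\begin{proof}
The first statement is immediate. For the second, fix the order type $\rho$ of $\ta$ and split the
sum according to the type $\rho^+$ of $(\ta,b)$. If $\rho^+$ says that $b=a_i$, its contribution is
$g_{\rho^+}(\ta,a_i,n)$. Otherwise it says that $l<b<r$, where $l<r$ are consecutive values among
$0,a_1,\dots,a_k,n+1$. Choose a polynomial $h$ with
\[ h(\tup X,Y+1,N)-h(\tup X,Y,N)=g_{\rho^+}(\tup X,Y,N). \]
The contribution of $\rho^+$ is $h(\ta,r,n)-h(\ta,l+1,n)$. This also holds when $r=l+1$, that is,
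when $\rho^+$ is not realised over $\ta$. Adding the finitely many contributions gives a polynomial that
depends only on $\rho$.
\end{proof}

To turn valuations into graphs, we read semiring values as multiplicities of vertices.

\begin{Definition}
A \emph{weighted scheme} consists of a number $d\geq1$, a finite set $S$ of sorts, a polynomial
valuation $w^s$ of arity $d$ with values in $\N$ for every $s\in S$, and quantifier-free formulae
$\eta_{ss'}(\tx,\ty)$ over $\{<\}$ with $\eta_{ss'}(\tx,\ty)\equiv\eta_{s's}(\ty,\tx)$.

It defines graphs $G_n$ as follows. For every $s\in S$ and $\ta\in[n]^d$ there is a \emph{block} of
$w^s_n(\ta)$ vertices. Two distinct vertices, from the possibly equal blocks $(s,\ta)$ and
$(s',\ta')$, are adjacent if, and only if, $\eta_{ss'}(\ta,\ta')$ holds.
\end{Definition}

\begin{theorem}\label{thm:weighted}
Every weighted scheme defines a strongly polynomial sequence. If the values $w^s_n(\ta)$ do not
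depend on $n$, then the sequence is increasing.
\end{theorem}

\begin{proof}
Fix a graph $F$ and a sort $s_v$ for each of its vertices $v$. Let $f_n((\ta_v)_{v\in V(F)})$ be the
number of homomorphisms from $F$ to $G_n$ that send each $v$ into the block $(s_v,\ta_v)$. The order
type of the concatenation of the tuples $\ta_v$ determines which of these blocks coincide. It also
determines whether $\eta_{s_us_v}(\ta_u,\ta_v)$ holds for all edges $uv$ of $F$.

If it does not, then $f_n=0$. If it does, the only remaining requirement is that adjacent vertices
sent into the same block receive distinct images. Hence $f_n$ is a product with one factor for each
block that is used. This factor is the chromatic polynomial of the subgraph of $F$ sent into the
block, evaluated at the size of the block. So $f_n$ is a polynomial valuation. By \cref{prop:sum},
its sum over all arguments is a polynomial in $n$, and summing over the choices of sorts gives
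$\hom(F,G_n)$.

If the weights do not depend on $n$, the blocks with $\ta\in[n]^d$ induce $G_n$ in $G_{n+1}$.
\end{proof}

\begin{example}
Let $G_n$ be the disjoint union of cliques of sizes $1+(n-i^2)^2$, for $i\in[n]$. This sequence is
strongly polynomial, and $G_n$ has an isolated vertex precisely when $n$ is a square. So a strongly
polynomial sequence need not obey a first-order 0-1 law.
\end{example}

\section{Definable sets in constructible sequences}

We now establish a property of interpretable sequences that weighted schemes can violate. We prove
it for a wider class of constructions.

\begin{Definition}
The \emph{constructible} sequences of finite relational structures form the smallest class that
contains the constant sequences and is closed under the following operations:
\begin{itemize}
\item replacing terms by isomorphic ones, and changing finitely many terms;
\item applying a first-order interpretation to every term;
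\item forming the termwise disjoint union of two sequences, with unary predicates for the two parts;
\item passing from $(\fA_n)$ to $(\fA_{Q(n)})$, where the polynomial $Q$ takes positive integer
values for large $n$;
\item passing from $(\fA_n)$ to the \emph{ordered sums} $\fA_1+\dots+\fA_n$. This is the disjoint union,
with a new relation that holds between $a\in\fA_i$ and $b\in\fA_j$ if, and only if, $i<j$.
\end{itemize}
\end{Definition}

Linear orders are ordered sums of one-point structures, so every interpretable sequence is
constructible.

\begin{theorem}\label{thm:tame}
If $(\fA_n)$ is constructible, then $\#\phi(\fA_n)$ is eventually polynomial for every first-order
formula $\phi$.
\end{theorem}

\begin{proof}
We show that the operations preserve this property. For the first and the fourth this is clear.
For interpretations, translate $\phi$ into a formula over the interpreting structure. In a disjoint
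union, the Feferman--Vaught theorem splits the set defined by $\phi$, uniformly, into finitely many
disjoint products of sets definable in the two parts (see~\cite{Mak04}).

\medskip
It remains to treat ordered sums. Let $\phi$ have $k$ free variables and quantifier rank $q$. There
are finitely many rank-$q$ types of tuples of length at most $k$, and each is defined by a formula.
Choose $i_0$ such that, for $i\geq i_0$, the number of realisations of each of them in $\fA_i$ is a
polynomial in $i$. In particular, all $\fA_i$ with $i\geq i_0$ satisfy the same sentences of rank $q$.
Put $t=i_0+2^q+1$.

Suppose that a $k$-tuple in $\fA_1+\dots+\fA_n$ meets the summands $i_1<\dots<i_m$. Its
\emph{pattern} records which entries lie in each of these summands, and their rank-$q$ type there.
For each of the gaps $i_1,\ i_2-i_1,\ \dots,\ n+1-i_m$, the pattern further records its value if this is
smaller than $t$, and otherwise only that it is \emph{large}.

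The pattern determines whether $\phi$ holds. Indeed, label each summand by the rank-$q$ type of the
part of the tuple that it contains. For two tuples with the same pattern, the resulting words differ
only in the lengths of runs of one letter, and these runs have length at least $2^q$. So Duplicator
wins the $q$-round Ehrenfeucht--Fra\"iss\'e game on the words. Combining this strategy with winning
strategies on equally labelled summands wins the game on the sums.

The number of tuples with a given pattern is $\sum\prod_{j}c_j(i_j)$, where $c_j(i)$ counts the
realisations of the $j$-th type in $\fA_i$, and the sum ranges over the indices with the prescribed
gaps. If no gap is large, this is $0$ for large $n$. Suppose that $r\geq1$ gaps are large. The indices
before the first large gap are fixed. All others are at least $i_0$, so that $c_j$ is a polynomial
there. Subtracting $t-1$ from each large gap identifies the admissible choices with the compositions
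of $n-c+1$ into $r$ positive parts, for a constant $c$, and hence with the increasing
$(r-1)$-tuples in $[n-c]$. Each $i_j$ is an affine function of this tuple and of $n$. By
\cref{prop:sum}, the sum is a polynomial in $n$ for $n\geq c$. Adding over the patterns that satisfy
$\phi$ completes the proof.
\end{proof}

\section{The counterexamples}

Given positive integers $w_1,\dots,w_r$, take disjoint sets $B_1,\dots,B_r$ of these sizes. We
consider fourteen ways to make a graph from them, which we call \emph{shapes}. The first two are the
disjoint union of cliques on the sets $B_j$, and its complement. For the other twelve, add vertices
$z_1,\dots,z_r$, called \emph{markers}, and make three choices:
\begin{itemize}
\item $B_1\cup\dots\cup B_r$ is a clique or an independent set;
\item the markers form a clique or an independent set;
\item $z_i$ is adjacent to the vertices of $B_j$ precisely if $i=j$, precisely if $i\neq j$, or
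precisely if $i\leq j$.
\end{itemize}
For instance, two independent sets and the condition $i=j$ give a star forest. The following
Ramsey-type theorem is due to Balogh, Bollob\'as and Weinreich. It is usually stated as a list of
thirteen minimal classes, see also~\cite{ACFL16}, since two of the shapes both generate the threshold
graphs.

\begin{theorem}[\cite{BBW05}]\label{thm:bbw}
If a hereditary class does not have finite distinguishing number, then it contains all graphs of one
of the fourteen shapes.
\end{theorem}

One choice of weights serves for all shapes.

\begin{theorem}\label{thm:counter}
For each shape there is an increasing strongly polynomial sequence of graphs of that shape which is
not constructible.
\end{theorem}

\begin{proof}
List the pairs $(a,b)$ with $1\leq b\leq a\leq n$ in lexicographic order, and let $G_n$ be the graph
of the given shape for the weights
\[ w(a,b)=2+(a^2-2b^2-1)^2. \]
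The sequence is defined by a weighted scheme with $d=2$. One sort has weight $w$ and, if there are
markers, a second sort has weight $1$. Both weights are set to $0$ for $b>a$. By \cref{thm:weighted},
the sequence is strongly polynomial and increasing.

Call distinct vertices \emph{twins} if every third vertex is adjacent to both or to neither. Being
equal or twins is an equivalence relation, and any two vertices of a set $B_j$ are twins. We determine
the other twins for $n\geq2$, using that $|B_j|\geq2$ for all $j$.

In the first two shapes there are none, because $u\in B_i$ and $v\in B_j$, for $i\neq j$, are told apart
by a second vertex of $B_i$. In the other shapes, let $i<j$. Then $z_j$ tells $B_i$ from $B_j$, and
$B_i$ tells $z_i$ from $z_j$. Further, a marker other than $z_1$ is adjacent to one of the sets $B_j$
and non-adjacent to another. It is therefore not a twin of any $v\in\bigcup_jB_j$, since $v$ is adjacent
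to all or to none of the other vertices of this union. Finally, $z_1$ has twins in at most one set $B_j$.

Let $\phi(x)$ say that $x$ has exactly one twin. We have shown that $\#\phi(G_n)=2p(n)+O(1)$, where
$p(n)$ is the number of listed pairs with $a^2-2b^2=1$. The positive solutions of this Pell equation are
given by $a+b\sqrt2=(3+2\sqrt2)^m$ for $m\geq1$. Hence $\#\phi(G_n)=\Theta(\log n)$, which is not
eventually polynomial. By \cref{thm:tame}, the sequence is not constructible.
\end{proof}

\begin{corollary}
The interpretation conjecture is false, even for increasing sequences of star forests.
\end{corollary}

Any other Diophantine equation can take the place of the Pell equation.

\begin{proposition}\label{prop:re}
For every recursively enumerable set $R$ of positive integers there is a computable increasing strongly
polynomial sequence $(G_n)$ such that, for all $k\geq1$, we have $k\in R$ if, and only if, $K_k$ is a
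component of $G_n$ for all large $n$.
\end{proposition}

\begin{proof}
By Matiyasevich's theorem~\cite{Mat93} there is an integer polynomial $P(X_1,\dots,X_d)$ such that $R$
is the set of first coordinates of its zeros in positive integers. Let $G_n$ have one component for each
$\ta\in[n]^d$, consisting of a clique of size $a_1$ that is completely joined to an independent set of
size $2P(\ta)^2$. This component is a complete graph precisely if $P(\ta)=0$, and it is then $K_{a_1}$.
Now apply \cref{thm:weighted}.
\end{proof}

\section{Classes of finite distinguishing number}

We turn to the positive direction. It is known from~\cite{BBW05} that, in a class of finite
distinguishing number, every graph is close to one of bounded degree. We need a version in which the
bounded-degree graph is defined without quantifiers from \emph{every} realisation of a single atomic type,
so that we can sum over these realisations.

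\begin{Definition}
Let $\rho(\tx)$ be an atomic type of tuples of vertices, let $J$ be a set of positions in $\tx$, and let
$M$ be a symmetric $\{0,1\}$-valued function on pairs of subsets of $J$. For a realisation $\tc$ of
$\rho$ in $G$, we define a labelled graph $H_\tc$ on $V(G)\setminus\{c_j:j\in J\}$. The \emph{label}
$\lambda(v)$ is the set of $j\in J$ such that $v$ is adjacent to $c_j$ in $G$. Distinct vertices $v,w$ are
adjacent in $H_\tc$ if their adjacency in $G$, read as $0$ or $1$, differs from $M(\lambda(v),\lambda(w))$.

We call $(\rho,J,M)$ a \emph{frame} for a class $\GG$ if $\rho$ is realised in some graph of $\GG$ and
the graphs $H_\tc$, for all realisations in all graphs of $\GG$, have uniformly bounded degree.
\end{Definition}

Notice that $G$ can be reconstructed from the frame and the labelled graph $H_\tc$.

\begin{lemma}\label{lem:frame}
Every class $\GG$ of graphs of unbounded size with finite distinguishing number has a frame.
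\end{lemma}

\begin{proof}
Let $\ell\geq1$ be the largest number such that, for every $t$, some graph in $\GG$ has a set $U$ with
$\ell$ distinct $U$-classes of size at least $t$. Fix $t\geq1$ such that no graph in $\GG$ has a set $U$
with $\ell+1$ such classes, and put $T=2t^2+1$. Choose a graph in $\GG$, a set $U$, distinct $U$-classes
$V_1,\dots,V_\ell$ and subsets $S_a\subseteq V_a$ of size $T$. Let $\rho_0$ be the atomic type of a tuple
that lists $U,S_1,\dots,S_\ell$. We now consider an arbitrary realisation of $\rho_0$ in a graph of $\GG$
and use the same notation for it. All $U$-classes other than $V_1,\dots,V_\ell$ have fewer than $t$ elements.

\medskip
Every vertex $v$ has fewer than $t$ neighbours or fewer than $t$ non-neighbours in $V_b\setminus\{v\}$,
for each $b$. Otherwise $V_b$ would contain two $(U\cup\{v\})$-classes of size at least $t$, and each of
the other sets $V_a$ would contain one, contradicting the choice of $t$. Put $M(v,b)=0$ in the first case
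and $M(v,b)=1$ in the second. The cases exclude each other, and $M(v,b)=1$ holds precisely if $v$ has at
least $t$ neighbours in $S_b$. Call $w\in V_b\setminus\{v\}$ \emph{exceptional for $v$} if its adjacency to
$v$ differs from $M(v,b)$. There are at most $t-1$ such vertices in $V_b$.

For all $a,b$ there is a value $M_{ab}$ such that $M(v,b)=M_{ab}$ for all but at most $t-1$ vertices
$v\in V_a$. If not, choose $t$ vertices of $V_a$ for each of the two values. Together with their exceptional
vertices in $V_b$, these are at most $2t^2<T$ vertices. Any other vertex of $V_b$ then has $t$ neighbours
and $t$ non-neighbours in $V_a$, which is impossible. The value $M_{ab}$ is the one taken on at least $t$
vertices of $S_a$, so it is determined by $\rho_0$.

Moreover, $M_{ab}=M_{ba}$. If not, choose $2t-1$ vertices $v\in V_a$ with $M(v,b)=M_{ab}$ and $2t-1$
vertices $w\in V_b$ with $M(w,a)=M_{ba}$. In each of the $(2t-1)^2$ pairs, one vertex is exceptional for
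the other. But this can happen for at most $2(2t-1)(t-1)$ pairs.

\medskip
Let $Z$ consist of the vertices outside $V_1\cup\dots\cup V_\ell$ and the vertices $v\in V_a$ with
$M(v,b)\neq M_{ab}$ for some $b$. Then $U\subseteq Z$ and $|Z|\leq|U|+2^{|U|}t+\ell^2t$. The set $Z$ is
defined from the realisation of $\rho_0$ by a fixed quantifier-free formula.

Choose a realisation of $\rho_0$, in any graph of $\GG$, for which $|Z|$ is largest. Append an enumeration
of $Z$, let $J$ be the set of the new positions, and let $\rho$ be the atomic type of the whole tuple. In
every realisation of $\rho$ in a graph of $\GG$, the new entries are distinct elements of the associated set
$Z$. By maximality they exhaust it. The label of a vertex outside $Z$ determines the set $V_a$ that contains
it. We can therefore let $M$ take the value $M_{ab}$ on labels belonging to $V_a$ and $V_b$, and $0$ on all
other pairs. Then every neighbour of $v$ in $H_\tc$ is exceptional for $v$, so the degree of $H_\tc$ is less
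than $\ell t$.
\end{proof}

Different realisations of $\rho$ may give different graphs $H_\tc$, and strong polynomiality only controls
sums over all of them. The next lemma recovers a single one from these sums, by the classical method of
Hankel determinants.

\begin{lemma}\label{lem:atoms}
For all large $n$, let $\mu_n\colon\N^s\to\Q_{\geq0}$ have a non-empty support of size at most $g$.
Suppose that $\sum_{\tm}\mu_n(\tm)h(\tm)$ is eventually polynomial for every $h\in\Q[Y_1,\dots,Y_s]$.
Then there are $Q_1,\dots,Q_s\in\Q[N]$ such that $(Q_1(n),\dots,Q_s(n))$ lies in the support of $\mu_n$
for all large $n$.
\end{lemma}

\begin{proof}
Let $p_j(n)=\sum_\tm\mu_n(\tm)m_1^j$ and $\Delta_e(n)=\det(p_{i+j}(n))_{0\leq i,j<e}$. This is the Gram
determinant of $1,Y_1,\dots,Y_1^{e-1}$ with respect to $\mu_n$. It is thus non-zero precisely if $Y_1$
takes at least $e$ values on the support. Since $\Delta_1,\dots,\Delta_g$ are eventually polynomial, the
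number $e$ of these values is eventually constant. Denote them by $y_1(n)<\dots<y_e(n)$.

The product $\prod_j(Y_1-y_j(n))$ is the unique monic polynomial of degree $e$ that is orthogonal to
$1,Y_1,\dots,Y_1^{e-1}$. By Cramer's rule, its coefficients are rational functions of $n$, for large $n$.
Hence each $y_j$ extends to a semialgebraic function on a real half-line. Near infinity such a function is
given by a convergent Puiseux series (see~\cite{BCR98}), so its $r$-th derivative tends to $0$ for some $r$.
The $r$-th differences of the sequence $y_j(n)$ are then integers that tend to $0$. They eventually vanish,
and so $y_j$ is eventually polynomial.

Let $Q_1$ be the polynomial for $y_1$, and multiply $\mu_n(\tm)$ by $\prod_{j\geq2}(m_1-y_j(n))^2$. This
preserves the hypotheses and restricts the support to the points with $m_1=Q_1(n)$. Repeating the argument
for the other coordinates in turn gives $Q_2,\dots,Q_s$.
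\end{proof}

\begin{theorem}\label{thm:positive}
Every strongly polynomial sequence in a class of finite distinguishing number is interpretable.
\end{theorem}

\begin{proof}
If $|G_n|$ is bounded, then every polynomial $\#\phi(G_n)$ from \cref{lem:basic} is constant. The graphs
are then all isomorphic, and marked points suffice to interpret them. Otherwise, let $(\rho,J,M)$ be a frame
for $\{G_n:n\geq1\}$. Let $L$ be the number of variables of $\rho$, and let $D$ be the degree of $|G_n|$.

\medskip
We first bound the components of the graphs $H_\tc$. There is a quantifier-free formula
$\phi_k(\tx,y_1,\dots,y_k)$ saying that $\tx$ realises $\rho$ and that $y_1,\dots,y_k$ are distinct vertices
which induce a connected subgraph of $H_\tx$. As these graphs have bounded degree,
$\#\phi_k(G_n)=O(|G_n|^{L+1})$ for each $k$. By \cref{lem:basic}, if $\phi_k$ is satisfiable in some $G_n$,
then it is so for some $n\leq(L+1)D+1$. This bound does not depend on $k$. Hence every component of every
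$H_\tc$ has at most $\kappa\coloneqq\max\{|G_n|:n\leq(L+1)D+1\}$ vertices.

\medskip
Let $C_1,\dots,C_s$ be the connected labelled graphs with at most $\kappa$ vertices, up to isomorphism and
ordered by size. Let $m_i(\tc)$ be the number of components of $H_\tc$ isomorphic to $C_i$, and let
$e_i(\tc)$ be the number of label-preserving embeddings of $C_i$ as an induced subgraph of $H_\tc$. Then
$e_i(\tc)=\sum_je_{ij}m_j(\tc)$, where $e_{ij}$ counts such embeddings of $C_i$ into $C_j$. The matrix
$(e_{ij})$ is triangular with non-zero diagonal. So each $m_i$ is a fixed rational linear combination of
$e_1,\dots,e_s$.

A product of factors $e_i(\tc)$, summed over the realisations $\tc$ of $\rho$ in $G_n$, is the number of
solutions of a quantifier-free formula, with separate variables for each factor. By \cref{lem:basic}, it
follows that
\[ \sum_{\tc\text{ realises }\rho\text{ in }G_n}h(m_1(\tc),\dots,m_s(\tc)) \]
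is a polynomial in $n$, for every $h\in\Q[Y_1,\dots,Y_s]$.

Let $\mu_n(\tm)$ be the number of realisations $\tc$ in $G_n$ with $(m_1(\tc),\dots,m_s(\tc))=\tm$. Since
$\#\rho(G_n)$ is a non-zero polynomial, the support of $\mu_n$ is non-empty for large $n$. To bound its size,
fix one realisation $\tc$ in $G_n$. Every automorphism of the labelled graph $H_\tc$, extended by the
identity, is an automorphism of $G_n$. These automorphisms permute isomorphic components arbitrarily, and the
components have bounded size. So the number of orbits on $L$-tuples of vertices is bounded independently of
$n$. Realisations in the same orbit give the same vector $\tm$, and hence the supports have bounded size.

\medskip
By \cref{lem:atoms} there are polynomials $Q_1,\dots,Q_s$ such that, for all large $n$, some graph $H_\tc$
obtained from $G_n$ consists of exactly $Q_i(n)$ copies of $C_i$, for $i=1,\dots,s$. Discard those $i$ for
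which $Q_i=0$. Let $\fB_n$ have a linear order of size $Q_i(n)$ for each remaining $i$, a marked point for each
vertex of each $C_i$, and a marked point for each of the vertices $c_j$ with $j\in J$. Represent $c_j$ by the
pair $(c_j,c_j)$. Represent the vertex $v$ in the $a$-th copy of $C_i$ by the pair $(a,v)$, with $a$ taken from
the $i$-th order. Adjacency in $G_n$ depends only on the marked points involved and on whether the first
coordinates are equal. This is a quantifier-free interpretation of $G_n$ in $\fB_n$.
\end{proof}

\begin{corollary}[Dichotomy for hereditary classes]\label{thm:dichotomy}
For every hereditary class $\CC$ of graphs, the following are equivalent.
\begin{enumerate}
\item $\CC$ has finite distinguishing number.
\item Every strongly polynomial sequence in $\CC$ is interpretable.
\item Every increasing strongly polynomial sequence in $\CC$ is constructible.
\end{enumerate}
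\end{corollary}

\begin{proof}
\Cref{thm:positive} shows that (1) implies (2), and (2) clearly implies (3). If (1) fails, then (3) fails
by \cref{thm:bbw,thm:counter}.
\end{proof}

\section{Limits of strongly polynomial sequences}

The proof of \cref{thm:counter} inspects only logarithmically many vertices. This leaves room for an
approximate form of the conjecture, which we now rule out as well. Two sequences of graphs have the
\emph{same limit} if, for every $F$, their densities $\hom(F,G)/|G|^{|F|}$ converge to the same value
(see~\cite{Lov12}).

We use two features of a limit. The first is its \emph{degree law}, the weak limit of the distribution of
$\deg(v)/|G_n|$ for a random vertex $v$. Its moments are the limiting densities of stars, so it depends
only on the limit. For the second, consider the probability that independent random vertices $x,y,u,v$
satisfy $Exu\land\neg Eyu\land Eyv\land\neg Exv$. This is a linear combination of densities, and we call the
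limit \emph{nested} if it tends to $0$.

\begin{proposition}\label{prop:nested}
Suppose that an interpretable sequence has a nested limit, and let $\xi$ be irrational. Then the degree law
gives mass $O(\epsilon)$ to the interval $(\xi-\epsilon,\xi+\epsilon)$, as $\epsilon\to0$.
\end{proposition}

\begin{proof}
If the graphs have bounded size, the degree law is supported on finitely many rationals. So let
$G_n=I(\fB_n)$ have unbounded size. We regard the elements of the orders of constant size as marked points,
and call the other orders \emph{growing}.

Each vertex of $G_n$ is a tuple and has an atomic type $\theta$ in $\fB_n$. The number of vertices of type
$\theta$ is a product of binomial coefficients $\binom{Q_j(n)}{k_j}$, so their proportion tends to a rational
number $p_\theta$. A vertex of type $\theta$ is specified by its distinct entries in the growing orders.
Rescale these orders to $(0,1)$. A random vertex of type $\theta$ then converges in distribution to a uniform
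point of the \emph{cell} $\Omega_\theta$, which is a product of open simplices $\{0<x_1<\dots<x_{k_j}<1\}$.
Let $(\Omega,\mu)$ be the disjoint union of the cells with $p_\theta>0$, weighted by the numbers $p_\theta$.

Independent random vertices share an entry in a growing order with probability tending to $0$. If they share
none, their adjacency depends only on their types and on the interleaving of their entries. The same rule
defines a graph on $\Omega$, up to a null set of pairs, and the densities of $G_n$ converge to the densities
of this graph. Let $\Gamma(\tx)$ be the neighbourhood of $\tx\in\Omega$. The degree law is the distribution of
$g(\tx)=\mu(\Gamma(\tx))$, and on each cell $g$ is a polynomial with rational coefficients.

As the limit is nested, $\mu(\Gamma(\tx)\setminus\Gamma(\ty))\cdot\mu(\Gamma(\ty)\setminus\Gamma(\tx))=0$
for almost all $\tx,\ty$, and by continuity for all of them. Hence
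\[ \mu(\Gamma(\tx)\mathbin{\triangle}\Gamma(\ty))=|g(\tx)-g(\ty)|. \tag{$*$} \]

\medskip
Fix a point $\tx$ in a cell and a direction $\tup h$, and let $\delta>0$ be small. A point of $\Omega$ can
distinguish $\tx$ from $\tx+\delta\tup h$ only if it has an entry between $x_i$ and $x_i+\delta h_i$ for some
$i$. The points with two such entries have measure $O(\delta^2)$. For a point with exactly one, the outcome
depends only on its type, on which entry lies next to which $x_i$, and on the gaps of $\tx$ that contain its
other entries. Therefore
\[ \mu(\Gamma(\tx)\mathbin{\triangle}\Gamma(\tx+\delta\tup h))=\delta\sum_i\gamma_i(\tx)\,|h_i|+O(\delta^2), \]
where each $\gamma_i$ is a polynomial \emph{with non-negative coefficients} in the lengths of the gaps of
$\tx$. In particular, $\gamma_i$ is either identically zero or positive on the whole cell.

By $(*)$ we have $\sum_i\gamma_i(\tx)|h_i|=|\nabla g(\tx)\cdot\tup h|$ for all $\tup h$. Thus
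$|\partial_ig|=\gamma_i$. Further, at most one $\gamma_i$ is non-zero, because any two coordinates support a
non-zero vector orthogonal to $\nabla g(\tx)$. So on each cell, $g$ is either a rational constant, or a
polynomial in a single coordinate $x_i$ whose derivative has no zero in $(0,1)$. In the second case $g(0)$ and
$g(1)$ are rational and thus differ from $\xi$. The values of $x_i$ with $|g(x_i)-\xi|<\epsilon$ then form a
set of length $O(\epsilon)$. Since $x_i$ has a bounded density, the claim follows.
\end{proof}

\begin{theorem}\label{thm:limit}
There is an increasing strongly polynomial sequence of threshold graphs that does not have the same limit as
any interpretable sequence.
\end{theorem}

\begin{proof}
For $i\in[n]$, let $A_i$ be a block of size $n^4$ and $B_i$ a block of size $(2i^2-n^2)^2$. In $G_n$, the
union of the $A_i$ is independent, the union of the $B_i$ is a clique, and $A_i$ is joined to $B_j$ precisely
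if $j\leq i$. These are threshold graphs, and the sequence is strongly polynomial by \cref{thm:weighted}.
Its densities are bounded rational functions of $n$, so they converge.

To embed $G_n$ into $G_{n+1}$, send the index $i$ to $i$ if $2i^2<n^2$, and to $i+1$ otherwise. This map
preserves the order, and no block becomes smaller. In the first case this is because $n^2-2i^2$ is positive
and grows with $n$. In the second, $2i^2-n^2$ is positive and grows by $4i+1-2n>0$. So the sequence is
increasing.

For any two vertices $x,y$, the neighbourhoods outside $\{x,y\}$ are comparable under inclusion, so the limit
is nested. Put
\[ W(x)=\int_0^x(2u^2-1)^2\,du=\tfrac45x^5-\tfrac43x^3+x. \]
Since $W(1)=7/15$, we have $|G_n|\sim\frac{22}{15}n^5$. The blocks $A_i$ therefore contribute to the degree
law, with total mass $15/22$, the distribution of $\frac{15}{22}W(x)$ for uniform $x\in(0,1)$. At
$x_0=1/\sqrt2$ this function takes the irrational value $\xi=2\sqrt2/11$, and $W(x)-W(x_0)=O(|x-x_0|^3)$.
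So the degree law gives mass $\Omega(\epsilon^{1/3})$ to $(\xi-\epsilon,\xi+\epsilon)$. By \cref{prop:nested},
no interpretable sequence has this limit.
\end{proof}

\section{Conclusion}

Evaluating formulae over linear orders in the natural semiring yields strongly polynomial sequences that
Boolean interpretations do not produce, either exactly or in the limit. Among hereditary classes, and up to
finitely many terms, the interpretation conjecture holds precisely in those of finite distinguishing number.
For these classes the proof also describes the sequences explicitly. Apart from a fixed set of vertices and
a fixed rule for complementing edges, they consist of polynomially many copies of finitely many labelled graphs.

The problem of de la Harpe and Jaeger, to describe all strongly polynomial sequences, remains open. By
\cref{prop:re}, any such description has to accommodate arbitrary Diophantine sets. A first case would be that
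of disjoint unions of cliques, where one asks for all sequences of finite multisets of positive integers whose
power sums are polynomials in $n$.

\end{document}
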